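\documentclass[a4paper,UKenglish]{lipics-v2019}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Heis}{\mathrm{H}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\zero}{\boldsymbol{0}}

\title{A Short Proof of Decidability of the Membership Problem for the Heisenberg Group}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Membership Problem for the Heisenberg Group}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation}
\keywords{Membership Problem, Heisenberg group, matrix semigroups}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
  Colcombet, Ouaknine, Semukhin and Worrell showed that membership in finitely
  generated sub-semigroups of the Heisenberg group $\Heis(n,\Q)$ is decidable.
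  We give a short proof that treats all instances in the same way and relies
  only on linear and integer linear programming. From this proof we also deduce
  that the problem is NP-complete.
\end{abstract}

\section{Introduction}

Deciding whether a matrix is a product of given matrices is one of the oldest
problems of computational algebra. Known as the \emph{Membership Problem}, it
was shown to be undecidable by Markov~\cite{Markov}, and it remains so for
$3\times3$ integer matrices~\cite{Pat70}. On the other hand, it is decidable for
$\mathrm{GL}(2,\Z)$~\cite{CK05}. The Heisenberg groups are close to the boundary
between these two behaviours. Ko, Niskanen and Potapov~\cite{KNP18} gave an
algorithm for the case that the target is the identity matrix, and Colcombet,
Ouaknine, Semukhin and Worrell~\cite{COSW19} then solved the full problem for
$\Heis(n,\Q)$. For a sufficiently large direct power of $\Heis(3,\Z)$ the problem
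is undecidable again~\cite{Rom22}.

We know of three proofs of the theorem of~\cite{COSW19}. The original proof
separates the generators that can occur only boundedly often from the others. It
then runs one of two procedures, according to whether the others commute: the
first solves linear Diophantine equations, and the second tests emptiness of an
automaton with integer registers. Bodart~\cite{Bod25} extends this approach to
nilpotent groups. For Heisenberg groups his argument also has two branches. One
uses rational subsets of virtually abelian groups, and the other uses a
saturation theorem~\cite{BCM24,Sha24a} together with automata on cosets. Finally,
Shafrir~\cite{Sha24b} proves that finitely generated submonoids of Heisenberg
groups are products of cyclic submonoids. This reduces membership to the Knapsack
Problem~\cite{KLZ16}, whose solution rests on the deep algorithm of Grunewald and
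Segal for quadratic equations~\cite{GS04}. The last two approaches apply to
larger classes of groups than we consider here.

Our main contribution is a simpler proof of the theorem (Theorem~\ref{thm:main}),
for all dimensions and over the rationals. It has a single branch, and it uses no
automata, no structure theory of nilpotent groups, and no quadratic Diophantine
equations. Two ingredients come from earlier work. The partition of the
generators is that of~\cite{COSW19}. Proposition~\ref{prop:comm}, which says that
certain commutators are products of generators, is a form of the saturation
theorem. Its idea goes back to~\cite{KNP18,COSW19}, and the four-factor product
in our proof appears in~\cite[Proposition~3]{Sha24a}. The simplification comes
from computing modulo \emph{all} of these commutators. Every factorisation of the
target can then be sorted into one fixed product of powers, and this product is
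linear in the exponents once their parities are fixed. Thus the linear equations
that~\cite{COSW19} uses for commuting generators extend to every instance, and
the second procedure is not needed.

Since the whole problem now lies in linear systems, its complexity is easy to
read off. We show that it is NP-complete (Theorem~\ref{thm:np}). This answers
Problem~C of~\cite{Bod25}, which asks for an upper bound in the case of
$\Heis(3,\Z)$. We do not revisit the results of~\cite{COSW19} on half-space
reachability.

\section{Preliminaries}

\paragraph*{The Heisenberg Group.}
Let $n\geq3$. The group $\Heis(n,\Q)$ consists of the matrices
\[
  B=\begin{pmatrix}1&\boldsymbol a^\top&c\\0&I_{n-2}&\boldsymbol b\\0&0&1\end{pmatrix},
  \qquad \boldsymbol a,\boldsymbol b\in\Q^{n-2},\quad c\in\Q,
\]
and $\Heis(n,\Z)$ is its subgroup of integer matrices. We use the standard
exponential coordinates: $B$ is identified with the pair $(\vv(B),z(B))$, where
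$\vv(B)=(\boldsymbol a,\boldsymbol b)$ and
$z(B)=c-\frac12\boldsymbol a^\top\boldsymbol b$. For a second matrix $C$ with
$\vv(C)=(\boldsymbol a',\boldsymbol b')$, put
$\omega(B,C)=\frac12(\boldsymbol a^\top\boldsymbol b'-\boldsymbol a'^\top\boldsymbol b)$.
This is an alternating bilinear form in $\vv(B)$ and $\vv(C)$. Multiplying the
matrices gives
\[
  BC=\bigl(\vv(B)+\vv(C),\ z(B)+z(C)+\omega(B,C)\bigr).
\]
Hence the elements $(\zero,z)$ are central, and
\begin{equation}\label{eq:swap}
  BC=CB\cdot\bigl(\zero,\,2\omega(B,C)\bigr).
\end{equation}
By induction, for $x_1,\dots,x_m\in\N=\{0,1,2,\dots\}$ we have
\begin{equation}\label{eq:prod}
  B_1^{x_1}\cdots B_m^{x_m}=
  \Bigl(\sum_p x_p\vv(B_p),\ \ \sum_p x_p z(B_p)+\sum_{p<q}x_px_q\,\omega(B_p,B_q)\Bigr).
\end{equation}

\paragraph*{Linear Programming.}
We use two textbook facts~\cite{Sch86} about a system
$E\xx=\boldsymbol f$ of linear equations with rational coefficients.
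\begin{description}
  \item[(LP)] Let $P$ be the set of nonnegative real solutions. In polynomial
    time one can test whether $P$ is empty and, if it is not, either compute the
    maximum of a coordinate $x_i$ on $P$ or find that $x_i$ is unbounded. In the
    latter case $E\boldsymbol r=\zero$ for some vector $\boldsymbol r$ over $\N$
    with $r_i\geq1$.
  \item[(ILP)] It is decidable whether the system has a solution over $\N$.
\end{description}

\paragraph*{The Membership Problem.}
An instance consists of a set of generators $\G=\{A_1,\dots,A_k\}$ and a target
$A$, all in $\Heis(n,\Q)$. One has to decide whether $A$ is a non-empty product
of generators. Let $\M$ be the \emph{monoid} generated by $\G$, in which the
empty product is allowed. The answer is positive if and only if
$A_i^{-1}A\in\M$ for some $i$. It therefore suffices to decide membership in
$\M$, and this is what we do below.

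\section{The Membership Problem for the Heisenberg Group}\label{sec:main}

\begin{theorem}[\cite{COSW19}]\label{thm:main}
  The Membership Problem is decidable for $\Heis(n,\Q)$, and in particular for
  $\Heis(n,\Z)$, uniformly in $n$.
\end{theorem}

The plan is as follows. Linear programming bounds the number of occurrences of
some generators in a factorisation of $A$. The commutators of the remaining
generators lie in $\M$, so we may compute as if these generators commuted. What
is left is a finite number of linear systems.

\paragraph*{Bounded and Unbounded Generators.}
If a factorisation of $A$ uses each $A_i$ exactly $x_i$ times, then $\xx$ lies in
\[
  P=\Bigl\{\xx\in\R_{\geq0}^k:\ \sum_i x_i\vv(A_i)=\vv(A)\Bigr\}.
\]
So we may assume that $P$ is non-empty. Call $A_i$ \emph{bounded} if $x_i$ is
bounded on $P$, and \emph{unbounded} otherwise. Using (LP) we compute this
partition and a number $\beta\in\N$ such that every factorisation of $A$ has at
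most $\beta$ bounded factors.

Let $\Gamma$ be the additive group generated by the numbers $2\omega(B,C)$, where
$B$ and $C$ are unbounded generators. As these are finitely many rationals,
$\Gamma=\gamma\Z$ for a computable rational $\gamma\geq0$.

\begin{proposition}\label{prop:comm}
  The central subgroup $\{\zero\}\times\Gamma$ is contained in $\M$.
\end{proposition}

\begin{proof}
  The set $Z=\{z:(\zero,z)\in\M\}$ is an additive submonoid of $\Q$. Since
  $\omega(C,B)=-\omega(B,C)$, it suffices to show that $2w\in Z$ whenever $B,C$
  are unbounded generators with $w:=\omega(B,C)\neq0$.

  By (LP), some list of generators that includes $B$ has $\vv$-coordinates
  summing to $\zero$. Leaving out one copy of $B$ and multiplying the rest, we
  get $B'\in\M$ with $\vv(B')=-\vv(B)$. Choose $C'$ in the same way for $C$, and
  put $s=z(B)+z(C)+z(B')+z(C')$. By~\eqref{eq:prod}, for all $t\in\N$,
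  \begin{gather*}
    BB'CC'=(\zero,s),\\
    B^tC^tB'^tC'^t=(\zero,\,ts+2t^2w),\qquad
    C^tB^tC'^tB'^t=(\zero,\,ts-2t^2w).
  \end{gather*}
  Taking $t$ large, we see that $Z$ has elements of both signs. This makes $Z$ a
  group: if $x,y\in Z$ have opposite signs, then $px+qy=0$ for some integers
  $p,q\geq1$, and so $-x=(p-1)x+qy\in Z$. Taking $t=1$, we conclude that
  $2w=(s+2w)-s\in Z$.
\end{proof}

\paragraph*{Sorting a Factorisation.}
We write $\equiv$ for equality modulo the central subgroup
$\{\zero\}\times\Gamma$. Number the generators so that the unbounded ones come
first, and let $B_1,\dots,B_m$ be the list $A_1,\dots,A_k$ repeated $\beta+1$
times. Call $\xx\in\N^m$ \emph{admissible} if $x_p\leq1$ whenever $B_p$ is
bounded.

\begin{proposition}\label{prop:sort}
  $A\in\M$ if and only if $A\equiv B_1^{x_1}\cdots B_m^{x_m}$ for some
  admissible $\xx$.
\end{proposition}

\begin{proof}
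  The ``if'' direction follows from Proposition~\ref{prop:comm}. For the
  converse, cut a factorisation of $A$ after each bounded factor. Adding empty
  pieces if necessary, we get $\beta+1$ pieces, each consisting of unbounded
  generators followed by at most one bounded generator. By~\eqref{eq:swap},
  unbounded generators commute up to $\equiv$. So each piece can be sorted into
  the form $A_1^{n_1}\cdots A_k^{n_k}$, with $n_i\leq1$ for bounded $A_i$.
\end{proof}

\paragraph*{Reduction to Linear Equations.}
The admissible vectors are exactly the vectors
$\xx=\boldsymbol e+2\boldsymbol y$, where $\boldsymbol e\in\{0,1\}^m$,
$\boldsymbol y\in\N^m$, and $y_p=0$ whenever $B_p$ is bounded. Fix
$\boldsymbol e$ and substitute into~\eqref{eq:prod}. The only terms that are not
linear in $\boldsymbol y$ are $4y_py_q\,\omega(B_p,B_q)$. Such a term vanishes
unless $B_p$ and $B_q$ are both unbounded, so it always lies in $\Gamma$ and can
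be dropped. Hence $A\equiv B_1^{x_1}\cdots B_m^{x_m}$ if and only if, for some
$t,t'\in\N$,
\begin{equation}\label{eq:system}
  \begin{aligned}
    \vv(A)&=\sum_p(e_p+2y_p)\,\vv(B_p),\\
    z(A)&=\sum_p(e_p+2y_p)\,z(B_p)
      +\sum_{p<q}(e_pe_q+2e_py_q+2y_pe_q)\,\omega(B_p,B_q)+\gamma(t-t').
  \end{aligned}
\end{equation}
This is a linear system in $t$, $t'$ and the $y_p$ with $B_p$ unbounded. By
Proposition~\ref{prop:sort}, $A\in\M$ if and only if~\eqref{eq:system} has a
solution over $\N$ for one of the $2^m$ choices of $\boldsymbol e$. By (ILP) this
is decidable, which proves Theorem~\ref{thm:main}. \qed

\section{The Complexity of the Membership Problem}

This section is not needed for Theorem~\ref{thm:main}. Matrix entries are written
in binary, and $n$ is part of the input. We use the following bound of
Papadimitriou~\cite{Pap81}. Suppose that a system of $d$ linear equations in $N$
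unknowns has integer coefficients and constants of absolute value at most $a$. If
it has a solution over $\N$, then it has one with all entries at most
$N(da)^{2d+1}$.

\begin{theorem}\label{thm:np}
  The Membership Problem for $\Heis(n,\Q)$ is NP-complete. It is NP-hard already
  for $\Heis(3,\Z)$.
\end{theorem}

The upper bound combines Shafrir's device of moving the copies of one generator
within a word~\cite{Sha24b} with the pigeonhole argument of Eisenbrand and
Shmonin~\cite{ES06}.

\begin{proof}
  It is NP-hard to decide whether a positive integer $c$ is an $\N$-linear
  combination of positive integers $c_1,\dots,c_k$~\cite[Chapter~15]{PS82}. This
  is the instance with generators $(\zero,c_i)$ and target $(\zero,c)$ in
  $\Heis(3,\Z)$.

  For the upper bound it again suffices to consider membership in $\M$. After
  applying an automorphism $(\vv,z)\mapsto(D\vv,D^2z)$ that clears denominators,
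  we may assume that $\vv$, $z$ and $\omega$ take integer values on the input
  matrices. Call a number \emph{small} if its absolute value is at most
  exponential in a polynomial of the input size. The numbers $\beta$ and $\gamma$
  are computed in polynomial time, so $m$ and $\gamma$ are small.
  Thus~\eqref{eq:system} has $2n-3$ equations, a small number of unknowns, and
  small coefficients and constants. If $A\in\M$, then Papadimitriou's bound gives
  a small $L$ and an expression
  \begin{equation}\label{eq:witness}
    A\equiv C_1^{x_1}\cdots C_r^{x_r},\qquad
    C_p\in\G,\quad x_p\geq1,\quad \sum_p x_p\leq L.
  \end{equation}
  Choose such an expression with $r$ minimal. We show that $r$ is polynomially
  bounded.

  Fix a generator $A_i$, let $I=\{p:C_p=A_i\}$, and let only the exponents $x_p$
  with $p\in I$ vary. By~\eqref{eq:prod}, and since $\omega(A_i,A_i)=0$, the
  product then depends only on $\sum_{p\in I}x_p$ and
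  $\sum_{p\in I}\lambda_px_p$, for certain integers $\lambda_p$ with
  \[
    |\lambda_p|\leq\Lambda:=\max_j|z(A_j)|+L\max_{j,j'}|\omega(A_j,A_{j'})|.
  \]
  As $J$ ranges over the subsets of $I$, the pair
  $\bigl(|J|,\sum_{p\in J}\lambda_p\bigr)$ takes at most
  $K=(L+1)(2L\Lambda+1)$ values. If $2^{|I|}>K$, then two distinct subsets $J,J'$
  give the same pair. After removing their common elements they are disjoint and
  non-empty. Subtract $\min_{p\in J}x_p$ from every exponent indexed by $J$, and
  add it to every exponent indexed by $J'$. This preserves the product and the
  sum of the exponents, and it makes some exponent zero, contrary to the
  minimality of $r$. Hence $r\leq k\log_2K$, where $K$ is small.

  A nondeterministic polynomial-time algorithm can therefore reject if $P$ is
  empty, and otherwise compute $\gamma$, guess the expression~\eqref{eq:witness}
  with exponents in binary, and check it using~\eqref{eq:prod}. By
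  Proposition~\ref{prop:comm}, a successful check implies that $A\in\M$.
\end{proof}

\end{document}
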